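# Short Runs in Flat Vector Addition Systems with Bounded Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how dimension governs reachability in flat vector addition systems with states (VASS) whose cycles have bounded effect. In dimension $d$, with cycle effects bounded by $N$, every reachable configuration is reached by a run of polynomial length, and the degree depends only on $d$ and $N$. Under unary encoding the problem is therefore NL-complete. In particular, reachability in simple linear path schemes with updates in $\{-1,0,1\}$ is tractable in every fixed dimension. That problem was known to be NP-hard in inverse-Ackermann dimension. We show that this is the right order of dimension, unless NP has quasi-polynomial algorithms. We also locate the degree of the polynomial between levels $d-4$ and $d+3$ of the fast-growing hierarchy. So once the outer loops of an amplifier are unrolled, one counter per level is both necessary and sufficient.

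## 1 Introduction

The reachability problem for VASS asks whether a finite automaton with nonnegative counters, and no zero tests, can move from one given configuration to another. It is Ackermann-complete [5, 11, 12], and attention has turned to the role of the dimension. Dimension three was recently shown to be PSpace-complete [1, 17]. In dimension $d\ge3$ the problem lies at level $d$ of the fast-growing hierarchy [7], while Czerwiński, Jecker, Lasota, Leroux and Orlikowski [3] proved hardness for level $k$ in dimension $2k+3$. They also gave lower bounds for VASS with a stack, whose reachability problem has since been proved decidable [8].

The construction in [3] is an *amplifier* that spends two counters on each level. One counts the iterations of an outer loop. The other holds a budget, which can be exhausted only if all inner loops are iterated as often as possible. If the outer loops are unrolled, the counters of the first kind disappear. What remains is a straight sequence of single-vector loops with small coefficients, that is, a *simple linear path scheme*. This is the part of the construction that enforces zero tests.

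Such schemes have polynomial runs in dimension two [6]. In dimension three, flat VASS can require exponential runs [4], and reachability is NP-hard in unary even for simple linear path schemes [2]. Both constructions use loop effects that grow with the input. Chistikov, Czerwiński, Mazowiecki, Orlikowski, Sinclair-Banks and Węgrzycki [2] showed that coefficients can be traded for counters. Reachability is NP-hard for *unitary* schemes, whose updates lie in $\{-1,0,1\}$, when the dimension is $O(\alpha(n))$ for the inverse Ackermann function $\alpha$.

To our knowledge, two questions have remained open.

- **Q1.** Is there a fixed dimension in which bounded loop effects suffice for exponential shortest runs, or for NP-hardness?
- **Q2.** How many counters does a level cost when the outer loops are free? Can different levels share their budgets?

We answer both. We do not determine the exact level of reachability for unrestricted $d$-VASS, and we prove nothing about the model with a stack.

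**Short runs.** Below, $|\sigma|$ is the unary size of a scheme, its loop norm is the largest absolute value of an entry of a loop, and the weight of a run is its total number of loop iterations.

**Theorem 1.** *For all $d,N\ge1$ there is an exponent $e(d,N)$ with the following property. If a scheme $\sigma$ of dimension $d$ and loop norm at most $N$ has a run, then it has a run of weight at most $|\sigma|^{e(d,N)}$. Moreover, $e(d,N)\le F_{d+3}(d+N+c)$ for an absolute constant $c$.*

The exponent does not depend on the number of loops, whereas general integer programming bounds are exponential in that number. This answers Q1 negatively.

**Corollary 2.**

1. *For fixed $d$ and $N$, reachability in unary flat $d$-VASS whose simple cycles have effects of norm at most $N$ is NL-complete. In particular, reachability for unitary schemes is in NL in every fixed dimension.*
2. *There is a constant $c'$ such that reachability for unitary schemes of size $n$ and dimension at most $\alpha(n)-c'$ is decidable in time $n^{O(\log n)}$.*

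Together with [2], the second part places the onset of NP-hardness at dimension $\Theta(\alpha(n))$, unless NP is contained in quasi-polynomial time.

**The cost of a level.** The fast growth of the exponent cannot be avoided.

**Theorem 3.** *For all $k\ge2$ and $n\ge1$ there are an integer $G\ge F_k(n)$ and a scheme of dimension $k+4$, loop norm at most $4^{n+1}$ and size at most $(5G)^k$ that has runs, all of weight at least $2^G$.*

Hence $e(k+4,4^{n+1})\ge G/(k\log_2 5G)$. Conversely, consider a scheme of size polynomial in $G$ that forces a multiple of $2^G$ into a counter, as an unrolled amplifier does. By Theorem 1 it can exist only if $e(d,N)$ is at least of order $G/\log G$. So each level needs a counter of its own, up to an additive constant, which answers Q2.

**Origin of the ideas.** The proof of Theorem 1 follows the outline of the decomposition method of Mayr, Kosaraju and Lambert [13, 9, 10], with the ranking by vector spaces of Leroux and Schmitz [12]. It also uses Rackoff's decreasing thresholds [14]. Estimates that are linear in the endpoints play a related role in the recent work on dimension three [1, 17]. Theorem 3 is an unrolled variant of the amplifier of [3].

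Two steps are, as far as we know, new. The first shows that counters which can grow very large can be pumped at a cost *linear* in the level reached, with a constant independent of the length of the scheme. The second shortens a run by averaging it with a small solution in which some loops are taken a negative number of times.

## 2 Preliminaries

**Fast-growing hierarchy.** We use the functions $F_0(n)=n+1$ and $F_{k+1}(n)=F_k^{n+1}(n)$, where the superscript denotes iteration [15]. They increase with $n$, and with $k$ when $n\ge1$. We call a quantity *elementary* in some parameters if it is bounded by a fixed iterate of $F_2$ applied to their sum. We write $\alpha(n)$ for the least $k$ with $F_k(k)\ge n$.

### 2.1 Schemes

We write $\|\cdot\|$ for the maximum norm and $\mathbf 1$ for the all-ones vector. Vectors are compared coordinatewise.

A *scheme* of dimension $d$ is a finite sequence of *commands*. A command is a *jump* $[v]$ or a *loop* $[v]^*$, with $v\in\mathbb Z^d$. The *loop norm* is the largest norm of a loop vector; jumps are unrestricted. The *size* $|\sigma|$ is $2$ plus the number of commands plus the sum of the norms of the jumps.

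**Runs.** An *assignment* gives each loop a real *count*. It is *natural* if all counts are in $\mathbb N$, and its *weight* is the sum of the counts. A jump adds its vector to the counters, and a loop adds its vector multiplied by its count. The *trajectory* from $x$ lists the counter vectors at all command boundaries, starting with $x$.

A *run* is a natural assignment whose trajectory from $0$ is nonnegative and ends in $0$. Other sources and targets are expressed by a first and a last jump. A run of least weight is *minimal*.

A loop moves along a line segment, so the counters of a run are also nonnegative between iterations. Trajectories depend affinely on assignments, so averaging assignments averages their trajectories.

**Example 4.** The scheme
$$[(1,0)]\ \big([(-1,2)]^*\,[(2,-1)]^*\big)^k\ [(-1,0)]^*$$
has a run that reaches $4^k$ and a run of weight $1$. Thus even a scheme with finitely many runs may have exponential ones. Theorem 1 says that they are never the only runs.

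**Freezing.** Given a run $\rho$, to *freeze* a loop $[v]^*$ with count $n$ is to replace it by the jump $[nv]$. Every run of the new scheme extends to a run of the old one. If $\rho$ is minimal, then so is its restriction to the remaining loops.

**Linear algebra.** Besides linear programming duality, we use two standard consequences of Cramer's rule and Carathéodory's theorem [16].

**(A)** Let $\Delta=(d!\,N^d)!$, and let integer vectors $b_1,\dots,b_g$ of norm at most $N$ form a basis of a subspace $V\subseteq\mathbb R^d$. Every $w\in2\Delta(\mathbb Z^d\cap V)$ equals $\sum_i\beta_ib_i$ for even integers $\beta_i$ with $|\beta_i|\le\Delta\|w\|$. Moreover, $V$ is defined by integer equations with coefficients of absolute value at most $d!\,N^d$.

**(B)** Let $A$ be an integer matrix with $n$ columns and entries of absolute value at most $a\ge1$. Every $z\ge0$ with $Az=b$ can be written as $z^\circ+\sum_{s=1}^n\lambda_sh^s$ with $\lambda_s\ge0$. Here $z^\circ\ge0$ solves $Az^\circ=b$ and has norm at most $n!\,a^n\|b\|$. Each $h^s\in\mathbb N^n$ solves $Ah^s=0$ and has norm at most $n!\,a^n$.

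## 3 Main results and structure of the paper

We state three lemmas here and deduce the main results from them. Their proofs occupy Sections 4 to 6.

**Pumping.** The first lemma turns very large counter values, reached at different times and at any cost, into moderately large values reached simultaneously and at linear cost.

**Lemma 5.** *There is an integer $K$, elementary in $d$ and $N$, with the following property. Let $\pi$ be a scheme of dimension at most $d$ and loop norm at most $N$. Let $x$ be a vector of natural numbers, let $B\ge|\pi|+\|x\|$, and let $Y\ge B^K$. Suppose some natural assignment has a nonnegative trajectory from $x$ on which each counter is at some point at least $Y^K$. Then some natural assignment of weight at most $KY$ has a nonnegative trajectory from $x$ that ends with every counter at least $Y$.*

**Rich blocks.** From now on we delete loops with vector $0$ from the input scheme. A *decomposition* is a factorisation $\sigma=\sigma_1\cdots\sigma_m$ into *blocks*. Each block is declared to be a *single*, consisting of exactly one loop, or a *stretch*, which is arbitrary. Let $V_k$ be the span of the loop vectors of $\sigma_k$.

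Fix a run and numbers $R,T$. A loop is *heavy* if its count exceeds $T$, and *light* otherwise. A single is *$(R,T)$-rich* if its loop is heavy. A stretch $\sigma_k$ is *$(R,T)$-rich* if it is a concatenation of $R+2$ parts, each containing heavy loops whose vectors span $V_k$. A stretch without loops is always rich. Richness is preserved when $R$ or $T$ decreases.

**Lemma 6.** *There is an increasing elementary function $f$ with the following property. Let $\sigma$ have dimension $d$, loop norm at most $N$, at least one loop, and a decomposition into $m$ blocks. Let $p\ge d,N,m$. If every block is $(f(p),|\sigma|^{f(p)})$-rich for a run $\rho$, then $\rho$ is not minimal.*

**Amplifiers.** The last lemma provides the lower bound.

**Lemma 7.** *For $j\ge0$ and $n\ge1$ there are an integer $G_j(n)$ and a scheme $W_j(n)$ over counters $\mathsf a,\mathsf t,\mathsf o,\mathsf c_0,\dots,\mathsf c_j$. The scheme has no jumps and at most $(4G_j(n))^j$ loops, each of norm at most $3$ and preserving the sum of the counters. Suppose that initially*
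$$\mathsf a+\mathsf t=M/2^n,\qquad \mathsf c_j=M-M/2^n,$$
*and that the other counters are zero. Then the following hold.*

1. *Every natural assignment whose trajectory is nonnegative and ends with $\mathsf t=\mathsf c_0=\dots=\mathsf c_j=0$ ends with $\mathsf a=M/2^{G_j(n)}$.*
2. *Such an assignment exists if initially $\mathsf t=0$ and $M$ is divisible by a large enough power of two.*

*Moreover, $G_j(2n+2)\ge F_j(n)$, and $G_j(n)\ge4(2^n-1)$ for $j\ge2$.*

**Proof of Theorem 1.** Fix a minimal run $\rho$ of $\sigma$. We freeze its loops in stages. Throughout, we maintain a scheme $\sigma'$, a decomposition of $\sigma'$, and a parameter $p\ge d,N$ such that there are at most $p$ blocks and $|\sigma'|\le|\sigma|^p$. Initially $\sigma'=\sigma$ is one stretch, and $p=p_0=d+N+c$ for a constant $c\ge5$ chosen below.

A single has *rank* $0$. A stretch with loops has rank $\dim V_k$.

Suppose $\sigma'$ still has a loop. Put $R=f(p)$ and $T=|\sigma'|^{f(p)}$. By Lemma 6, some block is not $(R,T)$-rich, and we refine it as follows.

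- If it is a single, we freeze its loop and declare the block a stretch.
- If it is a stretch $\sigma_k$, we scan it from left to right. We mark a loop whenever the heavy loops after the previous mark, up to and including this one, span $V_k$. There are at most $R+1$ marks, since the stretch is not rich. Each marked loop becomes a single. The at most $R+2$ remaining factors become stretches, and we freeze their light loops. The loops left in each factor span a proper subspace of $V_k$.

In both cases one block is replaced by blocks that have smaller rank or no loops. The new size is at most
$$|\sigma'|(1+NT)\le|\sigma'|^{1+p+f(p)}.$$
We may therefore replace $p$ by $g(p)=p\,(2f(p)+p+4)$.

To bound the growth of $p$, let $\Phi_{-1}$ be the identity and put
$$\Phi_j(p)=(g\circ\Phi_{j-1})^{p+1}(p).$$
Any sequence of consecutive refinements of blocks of rank at most $j$ raises $p$ to at most $\Phi_j(p)$. Indeed, it creates no block of rank $j$, so it contains at most $p$ refinements of rank $j$. These cut it into at most $p+1$ sequences of smaller rank, to which induction applies. At most one refinement overall has rank $d$. Hence the process ends, with
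$$p\le(g\circ\Phi_{d-1})^2(p_0).$$

Choose $c$ so that $g\le F_2^c$. For $p\ge c$ we have $g(p)\le F_3(p)$ and
$$\Phi_0(p)\le F_3(c(p+1))\le F_3^2(p).$$
Inductively, for $j\ge1$,
$$\Phi_j(p)\le F_{j+2}^{3(p+1)}(p)\le F_{j+3}(3p+3)\le F_{j+3}^2(p).$$
So the final parameter is at most $F_{d+2}^6(p_0)\le F_{d+3}(p_0)$.

At the end all loops are frozen. Each has become a jump whose norm is at least its count. Thus the weight of $\rho$ is at most $|\sigma'|\le|\sigma|^p$. ∎

**Proof of Corollary 2.** In a flat VASS each state lies on at most one simple cycle. Every run therefore has the form
$$\gamma_0\beta_1^{n_1}\gamma_1\cdots\beta_k^{n_k}\gamma_k,$$
where the $\beta_i$ are distinct simple cycles and $\gamma_0\cdots\gamma_k$ repeats no transition.

Build a scheme by writing the source, the negated target and all transitions as jumps, with one exception. If $n_i\ge2$, replace $\beta_i^{n_i}$ by a copy of $\beta_i$, a loop carrying the effect of $\beta_i$, and a second copy of $\beta_i$. This scheme has a run, and its size is linear in the unary input.

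Every run of the scheme gives a run of the VASS. Indeed, each counter vector in a middle iteration of $\beta_i$ is a convex combination of the corresponding vectors in the two copies. By Theorem 1 the VASS has a run of polynomial length, which can be guessed in logarithmic space. NL-hardness already holds for acyclic graphs.

For the second part, put $E=F_{d+3}(d+1+c)$. A minimal run keeps all counters at most $|\sigma|^{E+1}$, so graph search takes time $n^{O(dE)}$. Let $k=\alpha(n)-1$ and $x=F_{k-1}(k)$. If $c'$ is large enough, then $x\ge\max(4,d,E)$ and
$$n>F_k(k)\ge F_2^2(x)\ge2^{2^x}.$$
Hence $dE\le x^2\le\log_2n$. ∎

**Proof of Theorem 3.** Put $n'=2n+2$ and $G=G_k(n')\ge F_k(n)$. Let $v$ add $1$ to $\mathsf a$ and $2^{n'}-1$ to $\mathsf c_k$. Consider the scheme
$$[v]\ [v]^*\ W_k(n')\ [-\mathsf a]^*\ [-\mathsf o]^*.$$
Its size is at most $(4G)^k+2^{n'}+5\le(5G)^k$, and it has a run by Lemma 7.

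In any run, $W_k(n')$ starts with some total $M>0$. It must end with $\mathsf t$ and all $\mathsf c_j$ equal to zero. Thus $M/2^G$ is a positive integer, and the last two loops are taken $M\ge2^G$ times in total. ∎

## 4 Pumping at linear cost

We now prove Lemma 5. By duality, the absence of cheap pumping yields a nonincreasing sequence of weights on the counters that each loop *almost* fails to increase. We repair this sequence so that no loop increases the weighted sum at all. The repair costs only a power of the initial weights, and this bounds all growth.

### 4.1 Repairing one weight vector

**Lemma 8.** *There is $D\ge1$, elementary in $d$ and $N$, such that for all $d'\le d$ and $\varepsilon>0$ there is a map $r:\mathbb R^{d'}\to\mathbb R^{d'}$ with the following properties.*

1. *The coordinate $r(u)_j$ depends only on $u_1,\dots,u_j$.*
2. *$\|r(u)-u\|\le D\varepsilon$.*
3. *If $a$ is an integer vector with $\|a\|\le N$ and $a\cdot u\le\varepsilon$, then $a\cdot r(u)\le0$.*

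*Proof.* We use Fourier–Motzkin elimination and induction on the dimension, with dimension $0$ trivial. In dimension $d$, write $u=(u',u_d)$. Let $r'$ be the map in dimension $d-1$ for norm $2N^2$ and tolerance $2N\varepsilon$. It moves vectors by at most $\delta=2N\varepsilon\,D(d-1,2N^2)$.

We seek a last coordinate $y$ such that $a'\cdot r'(u')+a_dy\le0$ for every $a=(a',a_d)$ as in (3). For $a_d=0$ this holds by the choice of $r'$.

Take two such vectors $a,b$ with $a_d>0>b_d$. The vector $|b_d|a+a_db$ has last coordinate $0$ and norm at most $2N^2$, and its product with $u$ is at most $2N\varepsilon$. Its product with $r'(u')$ is therefore nonpositive. This says that the lower bound on $y$ imposed by $b$ is at most the upper bound imposed by $a$.

The admissible values of $y$ thus form a nonempty closed interval. Choose the one closest to $u_d$. Every upper bound is at least $u_d-\varepsilon-dN\delta$, and every lower bound is at most $u_d+\varepsilon+dN\delta$. So we can take
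$$D(d,N)=1+2dN^2D(d-1,2N^2),\qquad D(0,\cdot)=0.$$
This is elementary and increasing in $d$. ∎

### 4.2 Repairing a sequence of weight vectors

**Lemma 9.** *There is an integer $K_0$, elementary in $d$ and $N$, with the following property. Let $a_1,\dots,a_L\in\mathbb Z^d$ have norm at most $N$. Let $u(1)\ge\dots\ge u(L)\ge0$ be real vectors with $a_\tau\cdot u(\tau)\le1$ for all $\tau$, and suppose $u(L)_i\ge K_0$. Then there are vectors $w(1)\ge\dots\ge w(L)\ge0$ with*
$$a_\tau\cdot w(\tau)\le0\ \text{ for all }\tau,\qquad w(L)_i\ge1,\qquad\|w(1)\|\le\|u(1)\|^{K_0}.$$

*Proof.* Round all $u(\tau)$ down to integer vectors. Then $a_\tau\cdot u(\tau)\le\varepsilon_0:=1+dN$. Define
$$\theta_p=2D\varepsilon_p,\qquad\varepsilon_{p+1}=\varepsilon_p+N\theta_p,$$
and put $\theta=\theta_{d-1}$ and $K_0=8\theta d+3d+2$. Let $U=\|u(1)\|$, so $U\ge K_0\ge3$.

*Discarding small coordinates.* At time $\tau$, let $p$ be least such that at most $p$ coordinates of $u(\tau)$ are below $\theta_p$. Let $Z(\tau)$ be the set of these coordinates. Since $u(\tau)_i\ge\theta$, we have $p\le d-1$ and $i\notin Z(\tau)$. As $u$ decreases, both $p$ and $Z(\tau)$ can only grow.

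By minimality of $p$, the set $Z(\tau)$ has exactly $p$ elements, and their values in increasing order are below $\theta_0,\dots,\theta_{p-1}$. So the product $a_\tau\cdot u(\tau)$, restricted to the other coordinates, is at most $\varepsilon_p$.

*Repairing each vector.* The *scale* of a coordinate $j\notin Z(\tau)$ is $\lfloor\log_2u(\tau)_j\rfloor$. Order these coordinates by increasing scale, breaking ties by index. Apply Lemma 8 to them in this order, with tolerance $\varepsilon_p$. Set the coordinates in $Z(\tau)$ to zero, and call the result $r(\tau)$. Then $a_\tau\cdot r(\tau)\le0$, and for $j\notin Z(\tau)$,
$$|r(\tau)_j-u(\tau)_j|\le\theta_p/2\le u(\tau)_j/2. \tag{1}$$

*Restoring monotonicity.* Let $\lambda_\tau\ge1$ be least with $r(\tau+1)\le\lambda_\tau r(\tau)$. Since $Z$ grows and $u$ decreases, (1) gives $\lambda_\tau\le3$. There are at most $d(1+\log_2U)$ steps at which $Z$ or some scale changes. Together they contribute at most $U^{3d}$ to the product of the $\lambda_\tau$.

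At any other step, the same map and the same order are used at times $\tau$ and $\tau+1$. If no coordinate outside $Z(\tau)$ changes, then $\lambda_\tau=1$. Otherwise, let $j$ be the first coordinate in the order that changes.

By Lemma 8(1), the coordinates of $r$ before $j$ stay the same. For a coordinate $k$ at or after $j$, inequality (1) gives
$$r(\tau+1)_k\le r(\tau)_k+\theta,\qquad r(\tau)_k\ge u(\tau)_k/2\ge u(\tau)_j/4.$$
Hence $\lambda_\tau\le1+4\theta/u(\tau)_j$. The integer $u_j$ strictly decreases at this step, so each pair $(j,u(\tau)_j)$ occurs at most once. These steps therefore contribute at most
$$\prod_{s=1}^U(1+4\theta/s)^d\le\exp\big(4\theta d(1+\ln U)\big)\le U^{8\theta d}.$$

Put $w(\tau)=r(\tau)\prod_{s=\tau}^{L-1}\lambda_s$. This sequence is nonincreasing and satisfies $a_\tau\cdot w(\tau)\le0$. Finally, $w(L)_i\ge K_0/2\ge1$ and
$$\|w(1)\|\le\tfrac32U\cdot U^{3d+8\theta d}\le U^{K_0}. \qquad ∎$$

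### 4.3 From weights to assignments

Consider a scheme $[a_1]^*\cdots[a_L]^*$ without jumps and with loop norm at most $N$. Call an assignment *feasible* if its counts are nonnegative reals and its trajectory from $\mathbf 1$ is nonnegative.

**Lemma 10.** *Let $Y\ge1$. If some feasible assignment ends with counter $i$ above $d(2K_0Y)^{K_0}$, then some feasible assignment of weight at most $K_0Y$ ends with counter $i$ at least $Y$.*

*Proof.* For a feasible assignment, let $\gamma$ be its total gain on counter $i$ and let $\omega$ be its weight. Consider the linear program that maximises $K_0\gamma-\omega$.

Suppose the value $K_0Y$ is reached or exceeded. Then $\gamma\ge Y$ and $\omega\le K_0\gamma$. Multiply all counts by $Y/\gamma\le1$. The result is feasible by convexity, has gain $Y$, and has weight at most $K_0Y$.

Otherwise, duality gives vectors $\mu_1,\dots,\mu_L\ge0$ with $\sum_\tau\mu_\tau\cdot\mathbf 1\le K_0Y$ such that
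$$u(\tau)=K_0e_i+\sum_{s\ge\tau}\mu_s$$
satisfies $a_\tau\cdot u(\tau)\le1$. Here $e_i$ is the $i$th unit vector. Since $\|u(1)\|\le2K_0Y$, Lemma 9 gives a sequence $w$ with $\|w(1)\|\le(2K_0Y)^{K_0}$.

Let $x(0),\dots,x(L)$ be any feasible trajectory. A loop does not increase the product with $w(\tau)$, and neither does passing from $w(\tau)$ to $w(\tau+1)$. Thus
$$x(L)_i\le w(L)\cdot x(L)\le w(1)\cdot\mathbf 1\le d(2K_0Y)^{K_0},$$
contrary to the hypothesis. ∎

**Proof of Lemma 5.** All constants can be taken increasing in the dimension, so assume that it is $d$. Let $\rho$ be the given assignment. Put
$$L=B+d,\qquad b=4dNL,\qquad t_p=b^{2(d-p)}\ \ (0\le p<d),\qquad Z=b^{2d+1}.$$
Choose $K$ large enough that $Z\le B^K\le Y$, that $K\ge K_0d+1$, and that
$$Y^{K-1}>d(2K_0dY)^{K_0}\quad\text{for all }Y\ge2.$$
Since $B\ge2$, an elementary $K$ suffices.

*Phases.* Follow $\rho$ one jump or one loop iteration at a time. Let $S_0$ be the set of all counters. Phase $p$ starts when phase $p-1$ ends, and it ends at the first moment when some counter in $S_p$ is at least $t_p$. We then *release* one such counter and remove it from $S_p$ to obtain $S_{p+1}$. A phase may be empty.

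Every counter reaches $t_0$ at some time, so phases $0,\dots,d-1$ all end. Phase $d$ is the rest of the execution, with $S_d=\emptyset$.

Split loops at the ends of phases. There are now at most $L$ commands, each within one phase. A loop of phase $p$ is *early* if it changes a counter in $S_p$, and *late* otherwise. An early loop of phase $p$ has count at most $t_p$, because that counter takes distinct values in $[0,t_p)$ before its iterations.

*A small base.* Let $\rho_0$ agree with $\rho$ on early loops and be zero on late ones. Its weight and all entries of its trajectory from $x$ are at most $Z$ in absolute value.

Until a counter is released, late loops do not touch it. Up to that moment it has the same values under $\rho_0$ as under $\rho$. If it is released at the end of phase $p$, its value there is at least $t_p$. Afterwards, under $\rho_0$, it loses at most
$$B+NL\sum_{p<p'<d}t_{p'}\le t_p/2.$$
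So the trajectory of $\rho_0$ is nonnegative, and each counter stays at least $b\ge1+NL$ after its release.

*Growth on the late loops.* On every prefix, the effect of the late loops under $\rho$ is the difference between the trajectories of $\rho$ and $\rho_0$. It is therefore at least $-Z\mathbf 1$. Dividing their counts by $Z$ gives a feasible assignment for the scheme consisting of the late loops alone.

Fix a counter $i$, and set all counts to zero after a point where $\rho$ has this counter at least $Y^K$. The resulting feasible assignment ends with counter $i$ at least $Y^K/Z\ge Y^{K-1}$. By Lemma 10, some feasible assignment of weight at most $K_0dY$ ends with counter $i$ at least $dY$.

Average these $d$ assignments, one for each $i$, and round all counts down. The effect of the resulting assignment on every prefix is at least $-(1+NL)$ in each counter. Its total effect is at least $Y-1-NL$ in each counter. It does not touch any counter before that counter's release.

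Add this assignment to $\rho_0$ and merge the split loops. The trajectory from $x$ is nonnegative and ends with every counter at least $Y$. The weight is at most $Z+K_0dY\le KY$. ∎

## 5 Shortening a rich run

We next prove Lemma 6. Suppose every block is $(R,T)$-rich for $\rho$, where $R$ and $T$ will be fixed in the course of the proof. We construct an integer assignment $\eta$ with four properties:

- **(a)** its trajectory from $0$ is nonnegative and ends in $0$;
- **(b)** each count has the same parity as in $\rho$;
- **(c)** only heavy loops have negative counts;
- **(d)** the absolute values of the counts sum to at most $T$.

This suffices. By (b), (c) and (d), the average $(\rho+\eta)/2$ is a natural assignment, and by (a) it is a run. The scheme has a loop and all blocks are rich, so some loop is heavy and $\rho$ has weight above $T$. By (d), the average has smaller weight than $\rho$.

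Below, $C,C_1,C_2,C_3$ are constants elementary in $p$. Put $q=2\Delta$, with $\Delta$ as in (A), and write $\Lambda_k=q(\mathbb Z^d\cap V_k)$.

### 5.1 The values between blocks

Let $J_k$ be the sum of the jumps in $\sigma_k$. Consider the following system in vectors $z_0,\dots,z_m\ge0$:
$$z_0=z_m=0,\qquad z_k-z_{k-1}-J_k\in V_k\quad(1\le k\le m). \tag{2}$$
The values $z^*_k$ of $\rho$ at the block boundaries solve it. By (A) and (B),
$$z^*=z^\circ+\sum_s\lambda_sh^s,$$
with at most $d(m+1)$ summands. Here $z^\circ$ solves (2) and $\|z^\circ\|\le C|\sigma|$. The $h^s$ are natural solutions of the homogeneous system, of norm at most $C$.

Call a coordinate *free* if some $h^s$ is positive on it, and *fixed* otherwise. On fixed coordinates, $z^*$ is at most $C|\sigma|$.

Let $K$ be the constant of Lemma 5 for dimension $d$ and loop norm $qN$, enlarged if necessary so that $K\ge d+4$. Put
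$$B=(C+2qN)|\sigma|,\qquad Y=B^K,\qquad M=(qNK+2)Y.$$
Change each $\lambda_s$ by a multiple of $q$ so that it lies in $[M,M+q)$. This gives an integer solution $z$ of (2) with $\|z\|\le C_1Y$. It agrees with $z^*$ on fixed coordinates and is at least $M$ on free ones. Moreover,
$$(z_k-z_{k-1})-(z^*_k-z^*_{k-1})\in\Lambda_k. \tag{3}$$

We define $\eta$ block by block, so that it leads from $z_{k-1}$ to $z_k$.

For a single $[v]^*$, choose the count $y$ with $yv=z_k-z_{k-1}$. By (3) and (A), it differs from the count in $\rho$ by an even integer. Also $|y|\le C_1Y$, and the loop is heavy.

### 5.2 The two ends of a stretch

Let $\sigma_k=\pi_0\pi_1\cdots\pi_{R+1}$ be a stretch, divided as in the definition of richness. Let $U$ be the set of counters changed by its loops.

The values of a counter outside $U$ do not depend on $\eta$. If it is fixed at the entry, it behaves as under $\rho$. If it is free, it stays at least $M-|\sigma|\ge0$. By (2) it ends at its value in $z_k$. So we only need to check nonnegativity on $U$.

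In $\pi_0$, replace each loop $[v]^*$ by $[rv]\,[qv]^*$, where $r\in\{0,\dots,q-1\}$ is the residue of its count in $\rho$. The new scheme has size at most $2qN|\sigma|$, and $\rho$ induces a natural assignment on it with a nonnegative trajectory from $z^*_{k-1}$.

Every counter in $U$ exceeds $T$ on this trajectory. Indeed, some heavy loop of $\pi_0$ changes it by more than $T$, and it is nonnegative at both ends of that loop.

Require $T\ge Y^K$, and apply Lemma 5 to the projection onto the counters of $U$ that are fixed at the entry. If there are none, use the zero assignment. We obtain an assignment of weight at most $KY$ that keeps these counters nonnegative and leaves them at least $Y$. The free counters start at least at $M$ and lose at most $qNKY+B$, so they also remain at least $Y$.

Translated back to $\pi_0$, this gives natural counts congruent modulo $q$ to those of $\rho$. They lead from $z_{k-1}$ to a vector $P$ that is at least $Y$ on $U$.

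Apply the same argument to $\pi_{R+1}$, with its commands reversed and negated. We obtain natural counts, again congruent to those of $\rho$, whose trajectory is nonnegative on $U$. They lead from a vector $Q$, at least $Y$ on $U$, to $z_k$.

### 5.3 The middle of a stretch

First give every loop in $\pi_1\cdots\pi_R$ the residue modulo $q$ of its count in $\rho$. Let $J$ be the resulting effect of $\pi_1\cdots\pi_R$. The effect of every prefix has norm at most $B$.

It remains to add the displacement $w=Q-P-J$. All counts chosen so far are congruent modulo $q$ to those of $\rho$, so (3) gives $w\in\Lambda_k$. Also $\|w\|\le C_2Y$, where $C_2$ does not depend on $R$.

By rounding coefficients in a basis of loop vectors, choose points $0=w_0,w_1,\dots,w_R=w$ in $\Lambda_k$ with
$$\|w_r-\tfrac rRw\|\le qdN.$$
In each part $\pi_r$, select heavy loops whose vectors form a basis of $V_k$. By (A), adding even integers to their counts adds exactly $w_r-w_{r-1}$ to the effect of $\pi_r$. Each of these integers has absolute value at most
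$$\Delta\,(C_2Y/R+2qdN).$$
The trajectory now leads from $P$ to $Q$.

Inside $\pi_r$, its distance from the point $P+\frac{r-1}R(Q-P)$ is at most
$$2B+qdN+dN\Delta\,(C_2Y/R+2qdN).$$
Take $R=2dN\Delta C_2$. The term containing $R$ is then $Y/2$. The other terms sum to at most $2B+d^2B^2\le Y/2$. The segment from $P$ to $Q$ is at least $Y$ on $U$, so the trajectory is nonnegative there.

This completes $\eta$ and establishes (a), (b) and (c). The absolute values of its counts sum to at most $C_3Y$, so (d) holds if $T\ge C_3Y$.

Finally, $R$ is elementary in $p$. Since $|\sigma|\ge2$, both $Y^K$ and $C_3Y$ are bounded by $|\sigma|$ raised to an exponent elementary in $p$. Any sufficiently large increasing elementary function $f$ therefore satisfies Lemma 6. ∎

## 6 Amplifiers without loop counters

It remains to prove Lemma 7. As in [3], each level has a budget that can be exhausted only if the sum of the lower counters grows at the maximal rate. Here the number of rounds is written into the scheme. We denote vectors by formal sums of counters.

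### 6.1 Construction

Put $G_0(n)=n$ and $W_0(n)=[-\mathsf c_0+\mathsf o]^*$. For $j\ge1$, define
$$m_0=0,\qquad m_{i+1}=G_{j-1}(m_i+2),\qquad G_j(n)=m_n.$$
The scheme $W_j(n)$ consists of rounds $i=0,\dots,n-1$, where round $i$ is
$$[-2\mathsf a+\mathsf t+3\mathsf c_{j-1}-2\mathsf c_j]^*\quad[-\mathsf o+2\mathsf c_{j-1}-\mathsf c_j]^*\quad[-\mathsf t+\mathsf a]^*\quad W_{j-1}(m_i+2).$$
Every loop preserves the sum of the counters.

Write $G=G_j(n)$. We have $n\le G$ and $m_{i+1}\le G$. By induction, the number of loops is at most
$$G\big(3+(4G)^{j-1}\big)\le(4G)^j.$$

### 6.2 Correctness and growth

We prove part (1) by induction on $j$. For $j=0$ the counters $\mathsf a$ and $\mathsf t$ do not change, so the claim is immediate.

Let $j\ge1$, and let $s=M-\mathsf c_j$ be the sum of the other counters. In each round, the first loop increases $s$ by at most the initial value of $\mathsf a$. The second increases it by at most the initial value of $\mathsf o$. The rest of the round preserves it. Thus each round at most doubles $s$.

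Over $n$ rounds, $s$ must grow from $M/2^n$ to $M$, so every round doubles it exactly. Consequently $s=\mathsf a+\mathsf o$ at the start of every round, and the first two loops empty $\mathsf a$ and $\mathsf o$. By hypothesis, $s=\mathsf a+\mathsf o$ also holds at the end.

Let $s_i$ be the value of $s$ after $i$ rounds. We claim that $\mathsf a=s_i/2^{m_i}$ at that point. This holds for $i=0$, because $\mathsf o$ is initially zero.

If it holds for $i$, then just before $W_{j-1}(m_i+2)$ we have
$$\mathsf a+\mathsf t=\frac{s_i}{2^{m_i+1}}=\frac{s_{i+1}}{2^{m_i+2}},$$
and the rest of $s_{i+1}$ is in $\mathsf c_{j-1}$. Just after it, all of $s_{i+1}$ is in $\mathsf a$ and $\mathsf o$. The induction hypothesis for $j-1$ gives $\mathsf a=s_{i+1}/2^{m_{i+1}}$. Taking $i=n$ proves (1).

For (2), let the three loops of each round empty $\mathsf a$, $\mathsf o$ and $\mathsf t$ respectively, let $W_0$ empty $\mathsf c_0$, and proceed recursively. The trajectory is nonnegative and has the required end. Every count is $M$ times a dyadic rational, so all counts are integers for suitable $M$.

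For the growth estimates, note that $G_1(n)=2n$ and $G_2(n)=4(2^n-1)$, and that $G_j(n)$ increases with $j$. Put $H_j(x)=G_j(x+2)$. Then $H_j$ is increasing, $H_j(x)\ge x+2$, and $H_{j+1}(x)=H_j^{x+2}(0)$.

We have $H_0(2n)=2F_0(n)$. If $H_j(2n)\ge2F_j(n)$ for all $n$, then
$$H_{j+1}(2n)\ge H_j^{n+2}(2n)\ge2F_j^{n+2}(n)\ge2F_{j+1}(n).$$
Hence $G_j(2n+2)\ge F_j(n)$ for every $j$. ∎

## References

1. W. Chen, B. Fu, Y. Fu, H. Long, C. Xue, Q. Yang and Y. Zheng. Reachability in 3-VASS is PSPACE-complete. arXiv:2612.16994, 2026.
2. D. Chistikov, W. Czerwiński, F. Mazowiecki, Ł. Orlikowski, H. Sinclair-Banks and K. Węgrzycki. The tractability border of reachability in simple vector addition systems with states. FOCS 2024. arXiv:2412.16612.
3. W. Czerwiński, I. Jecker, S. Lasota, J. Leroux and Ł. Orlikowski. New lower bounds for reachability in vector addition systems. FSTTCS 2023. arXiv:2310.09008.
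4. W. Czerwiński, S. Lasota, R. Lazić, J. Leroux and F. Mazowiecki. Reachability in fixed dimension vector addition systems with states. CONCUR 2020.
5. W. Czerwiński and Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
6. M. Englert, R. Lazić and P. Totzke. Reachability in two-dimensional unary vector addition systems with states is NL-complete. LICS 2016.
7. Y. Fu, Q. Yang and Y. Zheng. Improved algorithm for reachability in $d$-VASS. ICALP 2024.
8. R. Guttenberg, E. Keskin and R. Meyer. PVASS reachability is decidable. arXiv:2504.05015.
9. S. R. Kosaraju. Decidability of reachability in vector addition systems. STOC 1982.
10. J.-L. Lambert. A structure to decide reachability in Petri nets. *Theoretical Computer Science* 99, 1992.
11. J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.
12. J. Leroux and S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS 2019.
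13. E. W. Mayr. An algorithm for the general Petri net reachability problem. STOC 1981.
14. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 1978.
15. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory* 8, 2016.
16. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
17. X. Wang and H. Tan. Reachability in binary 3-VASS: singly exponential witnesses and PSPACE-completeness. arXiv:2612.10793, 2026.
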